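# Survival of a Brownian particle among diffusing traps: the exact crossover from static to mobile traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle with unit diffusion constant moves among a density $\rho$ of traps with diffusion constant $D$. We prove that its survival probability at a large time $S$ obeys $-\ln Z\sim N\Phi_d(DN)$, where $N=\rho^{2/(d+2)}S^{d/(d+2)}$. The universal function $\Phi_d$ is obtained by optimizing a cavity of time-dependent radius. The law is uniform in bounded $D$ for $d=1,2$. For $d\ge3$ it holds as $D\to0$, with no relation imposed between $D$ and $S$. It contains the Donsker–Varadhan and Bray–Blythe laws as limiting cases. For $d\ge3$ it shows that the exponential decay rate is asymptotic to $K_d(\rho D)^{2/d}$, with an explicit constant that depends on neither the size nor the strength of the traps.

## 1 Introduction

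### 1.1 Motivations

Two different laws govern the survival probability $Z(S)$ of a particle diffusing among Poisson traps. For static traps, $-\ln Z$ grows as $S^{d/(d+2)}$, with the amplitude found by Donsker and Varadhan [2,3]. For traps with a fixed diffusion constant $D>0$,

$$
-\ln Z(S)\sim\begin{cases}4\rho\sqrt{DS/\pi},&d=1,\\ 4\pi\rho DS/\ln S,&d=2,\\ \Gamma S,&d\ge3.\end{cases}\tag{1}
$$

The orders of growth go back to Bramson and Lebowitz [4]. Van Wijland [1] approached the amplitude for equal diffusion constants by an expansion in $2-d$. Bray and Blythe [5] found the exact amplitudes for $d\le2$, assuming that an immobile particle survives best. This "Pascal principle" and the resulting asymptotics were established in [6–10]. For $d\ge3$ the rate $\Gamma$ exists, but the bounds on it in [5,7] do not match. Later work has concerned corrections to (1) in one dimension [11] and the surviving paths [12].

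The static and mobile laws do not connect, because the limits $D\to0$ and $S\to\infty$ do not commute. The crossover between them was discussed by Berezhkovskii, Makhnovskii and Suris [13], and the dependence on the ratio of diffusion constants is raised as a question in [1]. An analogous threshold appears for subdiffusive traps [14].

The classical tool for this question is to confine the particle to a fixed sphere that no trap enters. This suggests the right scales, for which we claim no novelty, but it bounds $Z$ from one side only. The Pascal principle gives the other side, and it becomes poor when the traps are slow.

Here we prove matching bounds throughout the crossover, in every dimension (Theorem 1). Two consequences are fully explicit:

$$
d\ge3:\qquad \Gamma\sim K_d(\rho D)^{2/d}\quad\text{as }D\to0,\qquad K_3=3(2\pi^2)^{2/3};\tag{2}
$$

$$
d=2:\qquad -\ln Z(S)\sim\frac{4\pi\rho DS}{\ln(\rho D^2S)}\quad\text{if }D^2S\to\infty\text{ with }D\text{ bounded}.\tag{3}
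$$

In (2), the Pascal principle gives only a lower bound of order $D$. In (3), with $D=S^{-x}$ and $0<x<1/2$, it falls short by the factor $(1-x)/(1-2x)$. We also show that the fixed sphere gives the wrong amplitude everywhere inside the crossover.

### 1.2 Notations

Let $\zeta$ be a Brownian motion in $\mathbb R^d$ with generator $\Delta$, started at $0$, and put $Y=\sqrt D\,\zeta$. The walker $X$ is an independent copy of $\zeta$, so $D\ge0$ is the ratio of the two diffusion constants.

The traps start from a Poisson process of intensity $\rho$ and are displaced by independent copies of $Y$. Their configuration $\xi_s$ is stationary in time. Each trap at distance less than $a$ from the walker kills it at rate $\beta\in(0,\infty]$. We set $\beta_0=\min(\beta,1)$.

The open ball is $B(x,r)$. The unit ball has volume $\omega$ and principal Dirichlet eigenvalue $\lambda$ for $-\Delta$. For $d\ge3$ its capacity is $\kappa=d(d-2)\omega$. The centred ball with the same volume as a set $A$ is $A^*$, and its radius is $\operatorname{rad}A$.

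The parameters $d,\rho,a,\beta$ are fixed. Constants $c,C$ may depend on them, but not on $D$ or $S$.

### 1.3 Quantities of interest

The survival probability is

$$
Z(S)=\mathbb E\exp\Big(-\beta\int_0^S\#\{y\in\xi_s:|X_s-y|<a\}\,ds\Big).
$$

Given sets $U_s$ indexed by some set of times, define

$$
\mathcal N(U)=\mathbb E\Big|\bigcup_s(U_s-Y_s)\Big|.
$$

The number of traps that lie in $U_s$ at time $s$ for at least one of these times is Poisson with mean $\rho\mathcal N(U)$. Hence

$$
\mathbb P(\xi_s\cap U_s=\emptyset\text{ for all these }s)=e^{-\rho\mathcal N(U)}.\tag{4}
$$

The simplest example is the mean volume of the Wiener sausage,

$$
w(r,\tau)=\mathbb E\Big|\bigcup_{s\le\tau}B(\zeta_s,r)\Big|=r^dw(1,\tau/r^2).
$$

For $d=1$, $w(r,\tau)=2r+4\sqrt{\tau/\pi}$. As $\tau\to\infty$, it is classical [15] that

$$
w(1,\tau)\sim\frac{4\pi\tau}{\ln\tau}\quad(d=2),\qquad w(1,\tau)\sim\kappa\tau\quad(d\ge3).\tag{5}
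$$

### 1.4 Preliminary analysis

#### 1.4.1 Mobile traps, immobile walker

The following inequality is due to Peres and Sousi [9] and to Drewitz, Sousi and Sun [10]. We recall the proof in the form we need.

**Lemma 1.** *For bounded Borel sets $U_j$ attached to times $s_0<\dots<s_k$, one has $\mathcal N(U)\ge\mathcal N(U^*)$.*

*Proof.* The case $D=0$ is clear. Otherwise put

$$
f_0=1_{U_0},\qquad f_j=1_{U_j}+1_{U_j^c}\,e^{D(s_j-s_{j-1})\Delta}f_{j-1},
$$

so that $\mathcal N(U)=\int f_k$. For integrable functions with values in $[0,1]$, write $f\succeq g$ if $\int_{A^c}f\ge\int_{(A^*)^c}g$ for every $A$ of finite volume. This relation is unchanged when $f$ is replaced by its symmetric decreasing rearrangement $f^*$. We check that both operations in the recursion preserve it.

Let $f\succeq g$ and let $P$ be a heat operator. Then

$$
\int f(1-P1_A)\ge\int f^*(1-P1_{A^*})\ge\int g(1-P1_{A^*}).
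$$

The first step is Riesz's rearrangement inequality. The second holds because $1-P1_{A^*}$ is a mixture of indicators of complements of centred balls. Thus $Pf\succeq Pg$.

Next, with $E=A\cup U$,

$$
\int_{A^c}(1_U+1_{U^c}f)=|E|-|A|+\int_{E^c}f\ \ge\ |E^*|-|A^*|+\int_{(E^*)^c}g\ \ge\int_{(A^*)^c}\big(1_{U^*}+1_{(U^*)^c}\,g\big).
$$

Induction, followed by the choice $A=\emptyset$, proves the lemma. ∎

As in [7], let $\mathcal T\subset[0,S]$ be a Poisson set of times of rate $\beta$, with $\mathcal T=[0,S]$ if $\beta=\infty$. Averaging over the traps gives

$$
Z(S)=\mathbb E_X\exp\Big(-\rho\,\mathbb E_{\mathcal T}\,\mathcal N\big((B(X_s,a))_{s\in\mathcal T}\big)\Big).
$$

Volume is subadditive, so $Z(S+S')\ge Z(S)Z(S')$. Hence $\Gamma=-\lim S^{-1}\ln Z(S)$ exists. Lowering $\beta$ to $\beta_0$ and applying Lemma 1 gives the Pascal bound: for $0<D\le D_0$,

$$
-\ln Z(S)\ge\rho\int dx\;\mathbb E\Big[1-\exp\Big(-\frac{\beta_0}{D_0}\int_0^{DS}1_{\{|x+\zeta_s|<a\}}\,ds\Big)\Big].
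$$

Let $d\le2$. A path that hits the sphere of radius $a$ before time $DS-\sqrt{DS}$ then spends a diverging time inside it, by recurrence. The strong Markov property therefore gives

$$
-\ln Z(S)\ge(1-o(1))\,\rho\,w(a,DS)\qquad(d\le2,\ D\le D_0,\ DS\to\infty).\tag{6}
$$

#### 1.4.2 Mobile traps, walker in a fixed cavity

The walker stays in $B(0,r)$ with probability at least $e^{-\lambda S/r^2}$, since the principal eigenfunction is maximal at the centre. It then survives if no trap enters $B(0,r+a)$. This gives the bound used in [5]:

$$
-\ln Z(S)\le\lambda S/r^2+\rho\,w(r+a,DS).\tag{7}
$$

#### 1.4.3 Dimensionless variables

We now let the radius depend on time. A *profile* is a positive step function with finitely many steps. For profiles on $[0,S)$, define

$$
J[r]=\lambda\int_0^S\frac{ds}{r(s)^2}+\rho\,\mathbb E\Big|\bigcup_{s<S}B(Y_s,r(s))\Big|,\qquad F=\inf_rJ[r].
$$

Introduce

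$$
L=(S/\rho)^{1/(d+2)},\qquad N=S/L^2=\rho L^d,\qquad\theta=DS/L^2=DN.
$$

Thus $\theta$ compares the squared displacement of a trap with the squared size of the static cavity. Measuring time in units of $S$ and length in units of $L$ gives $F=N\Phi_d(\theta)$, where

$$
\Phi_d(\theta)=\inf_r\Big\{\lambda\int_0^1\frac{ds}{r(s)^2}+W_\theta[r]\Big\},\qquad W_\theta[r]=\mathbb E\Big|\bigcup_{s<1}B(\sqrt\theta\,\zeta_s,r(s))\Big|.\tag{8}
$$

This function depends only on $d$. Since $W_\theta[r]\ge\omega(\max r)^d$,

$$
\Phi_d(\theta)\ge\Phi_d(0)=\min_{r>0}\Big(\frac\lambda{r^2}+\omega r^d\Big)=\frac{d+2}2\,\omega^{\frac2{d+2}}\Big(\frac{2\lambda}d\Big)^{\frac d{d+2}}.\tag{9}
$$

The right side is the Donsker–Varadhan constant. The minimum is attained at $r_*=(2\lambda/(d\omega))^{1/(d+2)}$.

## 2 Variational formula for $Z(S)$

### 2.1 General structure of the result

Put $\alpha=1/(d+40)$. We have not tried to optimize this exponent.

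**Theorem 1.** *(i) If $d=1$ or $2$, then for every $D_0<\infty$,*

$$
\lim_{S\to\infty}\ \sup_{0\le D\le D_0}\Big|\frac{-\ln Z(S)}{N\Phi_d(DN)}-1\Big|=0.
$$

*(ii) If $d\ge3$ and $S^{-1/(d+2)}+D^{1/d}\le c$, then*

$$
\Big|\frac{-\ln Z(S)}{N\Phi_d(DN)}-1\Big|\le C\big(S^{-1/(d+2)}+D^{1/d}\big)^\alpha.
$$

**Theorem 2.** *As $\theta\to\infty$,*

$$
\Phi_1(\theta)\sim4\sqrt{\theta/\pi},\qquad\Phi_2(\theta)\sim\frac{2\pi\theta}{\ln\theta},\qquad\Phi_d(\theta)\sim K_d\,\theta^{2/d}\quad(d\ge3),
$$

*where*

$$
K_d=\min_{r>0}\Big(\frac\lambda{r^2}+\kappa r^{d-2}\Big)=\frac{d\lambda}{d-2}\Big(\frac{(d-2)\kappa}{2\lambda}\Big)^{2/d}.
$$

*For $d\ge3$, the bound $\Phi_d(\theta)\ge K_d\theta^{2/d}$ holds for every $\theta$.*

Since $N(DN)^{2/d}=(\rho D)^{2/d}S$, letting $S\to\infty$ in Theorem 1(ii) gives

$$
\Gamma=K_d(\rho D)^{2/d}\big(1+O(D^{\alpha/d})\big).
$$

This is (2), as $\lambda=\pi^2$ and $\kappa=4\pi$ for $d=3$. Formula (3) follows from $N=\sqrt{\rho S}$ for $d=2$.

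The main step is an estimate in terms of the length $R=(S/F)^{1/2}$, valid in every dimension.

**Proposition 3.** *If $R$ is sufficiently large and $DR^d\le R^\alpha$, then $|\ln Z(S)+F|\le CR^{-\alpha}F$.*

The proof cuts time into slices with two properties. A slice is short enough that a trap moves much less than $R$. It is also long enough that surviving it costs far more than the entropy of the cavity's shape and position. The hypothesis on $D$ makes these two requirements compatible.

We prove Theorem 2 in Section 2.2, Proposition 3 in Sections 2.3–2.6, and Theorem 1 in Section 2.7.

### 2.2 The scaling function at large $\theta$

For $d=1$, the union in (8) contains the range of $\sqrt\theta\,\zeta$. Together with the constant profile $r_*$, this gives

$$
4\sqrt{\theta/\pi}\le\Phi_1(\theta)\le4\sqrt{\theta/\pi}+\Phi_1(0).
$$

For $d\ge2$, the upper bounds follow from (5) with constant profiles. For $d=2$ take $r=\theta^{-1/2}\ln\theta$. For $d\ge3$ take $\theta^{-1/d}$ times the minimizer defining $K_d$.

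For the lower bounds we must exclude any gain from oscillating radii. The next lemma is a space-time version of the fact that the capacity of a nonreversible process dominates that of its symmetrization [16]. Brackets denote the $L^2$ scalar product.

**Lemma 4.** *Let $\theta>0$ and $m\ge0$, with $m>0$ if $d\le2$. Let $\nu_s$ be bounded probability densities on $B(0,r(s))$, piecewise constant in $s$. Then*

$$
W_\theta[r]\ge e^{-m}\int_0^1\frac{ds}{\langle\nu_s,(m-\theta\Delta)^{-1}\nu_s\rangle}.
$$

*Proof.* Fix an integer $k$. Put $T=e^{(\theta\Delta-m)/k}$ and $B_j=B(0,r(j/k))$, and define

$$
f_{-1}=0,\qquad f_j=1_{B_j}+1_{B_j^c}Tf_{j-1}\quad(0\le j<k).
$$

This is the recursion of Lemma 1 with added damping, so $\int f_{k-1}\le W_\theta[r]$.

The function $g_j=f_j-Tf_{j-1}$ is nonnegative and vanishes outside $B_j$, and $f_j=1$ on $B_j$. Also $\int f_j=e^{-m/k}\int f_{j-1}+\int g_j$. Therefore

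$$
e^mW_\theta[r]\ge\sum_j\int g_j=\sum_j\langle f_j,f_j-Tf_{j-1}\rangle\ge\sum_j\langle f_j,(1-T)f_j\rangle.
$$

The last step uses $2\langle f,Tg\rangle\le\langle f,Tf\rangle+\langle g,Tg\rangle$.

Take $\nu=\nu_{j/k}$. The Cauchy–Schwarz inequality in Fourier space and the bound $(1-e^{-x})^{-1}\le1+1/x$ give

$$
1=\langle f_j,\nu\rangle^2\le\langle f_j,(1-T)f_j\rangle\,\big(\|\nu\|_2^2+k\langle\nu,(m-\theta\Delta)^{-1}\nu\rangle\big).
$$

Insert this in the sum and let $k\to\infty$. ∎

For $d\ge3$, take $m=0$ and let $\nu_s$ be uniform on a thin shell just inside radius $r(s)$. By Newton's theorem, the denominator tends to $1/(\theta\kappa r(s)^{d-2})$ as the shell shrinks. Every profile thus costs at least

$$
\int_0^1\big(\lambda r(s)^{-2}+\theta\kappa r(s)^{d-2}\big)\,ds\ge K_d\theta^{2/d}.
$$

For $d=2$, only profiles of cost at most $3\pi\theta/\ln\theta$ matter. These satisfy $r(s)\ge\theta^{-1/2}$ outside a set of times of measure $O(1/\ln\theta)$. Whenever $r(s)\ge\theta^{-1/2}$, take $\nu_s$ uniform on $B(0,\theta^{-1/2})$.

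The kernel of $(m-\theta\Delta)^{-1}$ is $(2\pi\theta)^{-1}\big[-\ln(|x|\sqrt{m/\theta})+O(1)\big]$ for $|x|\le\sqrt{\theta/m}$. For fixed $m$, the denominator is therefore $(\ln\theta+O(1))/(2\pi\theta)$. This gives

$$
\Phi_2(\theta)\ge(e^{-m}-o(1))\,\frac{2\pi\theta}{\ln\theta}.
$$

Letting $m\downarrow0$ completes the proof of Theorem 2. ∎

### 2.3 Time slicing

Assume the hypotheses of Proposition 3, and set

$$
\delta=R^{-\alpha},\qquad r_-=\delta^5R,\qquad r_+=R/\delta,\qquad n=\Big\lceil\frac S{\delta^{14}R^{d+2}}\Big\rceil,\qquad h=\frac Sn.
$$

By (9), $R^{d+2}\le CS$. For large $R$ we thus have $\frac12\delta^{14}R^{d+2}\le h\le\delta^{14}R^{d+2}$. Direct substitution gives

$$
Dh\le\delta^3r_-^2,\qquad r_-^{d+2}\le2\delta h,\qquad r_+^2\le h,\qquad a\le\delta r_-,\tag{10}
$$

$$
n\ln R\le n\,\delta^{15}R^d\le2\delta F.\tag{11}
$$

For $\mathbf r=(r_0,\dots,r_{n-1})\in[0,\infty)^n$, define the sliced cost

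$$
G(\mathbf r)=\sum_j\frac{\lambda h}{\max(r_j,r_-)^2}+\rho\,\mathbb E\Big|\bigcup_jB(Y_{jh},r_j)\Big|.
$$

Let $r_j'$ be the point of $[r_-,r_+]$ nearest to $r_j$. Let $\tilde r$ be the profile equal to $(1-\delta)r_j'$ on $[jh,(j+1)h)$.

**Lemma 5.** *One has $\inf G\le F$. For every $\mathbf r$,*

$$
J[\tilde r]\le(1+C\delta)G(\mathbf r)+C\delta F.
$$

*In particular, $\inf G\ge(1-C\delta)F$.*

*Proof.* Given a profile $r$, choose $u\in[0,h)$ with $h\sum_jr(u+jh)^{-2}\le\int_0^Sr^{-2}$. Put $r_j=r(u+jh)$. Since $Y$ has stationary increments, $G(\mathbf r)\le J[r]$. Hence $\inf G\le F$.

Now take any $\mathbf r$. Lowering radii to $r_+$ adds at most $\lambda S/r_+^2=\lambda\delta^2F$ to $G$. Raising one radius to $r_-$ adds at most $\rho\omega r_-^d$. By (10), this is at most $C\delta$ times the corresponding term $\lambda h/r_-^2$ of $G$. So

$$
G(\mathbf r')\le(1+C\delta)G(\mathbf r)+\lambda\delta^2F.
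$$

It remains to pass to continuous time. For $x\in\mathbb R^d$, let $\tau=\inf\{s<S:|x-Y_s|<\tilde r(s)\}$. If $\tau\in[jh,(j+1)h)$, then $|x-Y_\tau|\le(1-\delta)r_j'$. By the strong Markov property and (10),

$$
\mathbb P\big(|Y_{(j+1)h}-Y_\tau|\ge\delta r_-\mid\mathcal F_\tau\big)\le\frac{2dDh}{\delta^2r_-^2}\le2d\delta.
$$

Outside this event, $x\in B(Y_{(j+1)h},r_j')$. Integrating over $x$ and shifting time by $h$,

$$
(1-2d\delta)\,\mathbb E\Big|\bigcup_{s<S}B(Y_s,\tilde r(s))\Big|\le\mathbb E\Big|\bigcup_jB(Y_{jh},r_j')\Big|.
$$

Thus $J[\tilde r]\le(1+C\delta)G(\mathbf r')$. The last assertion follows from $J[\tilde r]\ge F$. ∎

### 2.4 Lower bound on $Z(S)$

By Lemma 5 there is a profile $\tilde r$ of the above form with $J[\tilde r]\le(1+C\delta)F$. Put $q_j=\tilde r(jh)-a$. By (10), $q_j\ge(1-2\delta)\tilde r(jh)\ge2$ and $q_j^2\le h$.

The walker survives if two independent events occur:

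- At each time $s<S$, no trap lies in $B(0,\tilde r(s))$.
- During each slice $j$, the walker stays in $B(0,q_j)$, and it ends the slice in $B(0,1)$.

The first probability is given by (4). For the second, the Dirichlet heat kernel of $B(0,q)$ at a time $h\ge q^2$ is at least $cq^{-d}e^{-\lambda h/q^2}$ between points of $B(0,q/2)$. This follows from scaling, positivity and the eigenfunction expansion. The Markov property and (11) then give

$$
Z(S)\ge(cr_+^{-d})^n\,e^{-(1+C\delta)J[\tilde r]}\ge e^{-(1+C\delta)F}.\tag{12}
$$

### 2.5 Trap-free sets

We next show that a low eigenvalue forces a large trap-free set, which can be chosen from a short list. The idea of reducing entropy by coarse graining comes from Sznitman's enlargement of obstacles [3]. An elementary version suffices here.

Use three nested partitions of $\mathbb R^d$ into cubes:

- *cells*, of side $b=a/(2\sqrt d)$;
- *blocks*, whose side $\ell$ is the least multiple of $b$ exceeding $\delta^{-17}$;
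- *boxes* $\Lambda_z$, $z\in\mathbb Z^d$, whose side is the least multiple of $\ell$ exceeding $h$.

Let $Q_z$ be the open cube formed by $\Lambda_z$ and its $3^d-1$ neighbours. Its volume is at most $R^C$.

For a configuration $\xi$, let $V_\xi$ equal $\beta_0$ on the cells containing a trap, and $0$ elsewhere. The true killing rate is at least $V_\xi$. Let $\mu_z(\xi)$ be the minimum of $\lambda/r_-^2$ and the principal Dirichlet eigenvalue of $-\Delta+V_\xi$ in $Q_z$.

**Lemma 6.** *For each $z$ there is a deterministic family $\mathcal U_z$ of at most $\exp(\delta^{15}R^d)$ bounded sets with the following property. For every $\xi$, some $U\in\mathcal U_z$ contains no trap and satisfies*

$$
\frac\lambda{\max(\operatorname{rad}U,r_-)^2}\le(1+C\delta)\,\mu_z(\xi)+\frac{C\delta^2}{R^2}.\tag{13}
$$

*Proof.* Put $\eta=\delta^{d+16}$ and $k=\lceil\omega r_+^d/\ell^d\rceil\le C\delta^{16d}R^d$. A member of $\mathcal U_z$ is obtained by choosing at most $k$ blocks of $Q_z$ and deleting at most a fraction $\eta$ of their cells.

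*Counting.* There are at most $R^{Ck}$ choices of blocks. They contain $M\le C\delta^{-d}R^d$ cells, so there are at most $(e/\eta)^{\eta M}$ possible deletions. Hence, for large $R$,

$$
\ln|\mathcal U_z|\le C\delta^{16}R^d\ln R\le\delta^{15}R^d.
$$

*Localization of the eigenfunction.* If $\mu_z=\lambda/r_-^2$, take $U=\emptyset$. Otherwise let $\varphi\ge0$ be the normalized principal eigenfunction. Call a block *dense* if at least a fraction $\eta$ of its cells contain a trap, and *sparse* otherwise.

Let $A$ be a dense block, $O$ the union of its occupied cells, and $\bar\varphi$ the mean of $\varphi$ on $A$. Then

$$
\eta|A|\bar\varphi^2\le2\int_O\varphi^2+2\int_A(\varphi-\bar\varphi)^2.
$$

Poincaré's inequality gives $\int_A(\varphi-\bar\varphi)^2\le\ell^2\int_A|\nabla\varphi|^2$. Combining the two,

$$
\int_A\varphi^2\le\frac{C\ell^2}\eta\int_A\big(|\nabla\varphi|^2+V_\xi\varphi^2\big).
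$$

Let $\Omega$ be the union of the sparse blocks of $Q_z$. Summing over the dense blocks and using $R^{-2}=\delta^{2d+80}$,

$$
\int_{Q_z\setminus\Omega}\varphi^2\le\frac{C\ell^2}{\eta\,r_-^2}\le C\delta^{-d-60}R^{-2}\le\delta^3.
$$

In particular $\Omega$ is not empty.

*Volume of the sparse region.* Put $\psi=(\varphi-\delta|\Omega|^{-1/2})_+$. By Chebyshev's inequality, $|\{\psi>0\}|\le(1+\delta)|\Omega|$. Moreover,

$$
\|\psi\|_2\ge\|\varphi\|_{L^2(\Omega)}-\delta\ge1-2\delta,\qquad\|\nabla\psi\|_2^2\le\mu_z.
$$

The Faber–Krahn inequality applied to $\psi$ gives $\lambda(\operatorname{rad}\Omega)^{-2}\le(1+C\delta)\mu_z$.

*Choice of $U$.* Keep all the sparse blocks if there are at most $k$, and any $k$ of them otherwise. Delete their occupied cells. The resulting set $U$ belongs to $\mathcal U_z$ and contains no trap. It satisfies

$$
\operatorname{rad}U\ge(1-\eta)\min(\operatorname{rad}\Omega,r_+),
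$$

which gives (13). ∎

### 2.6 Upper bound on $Z(S)$

Fix the trap trajectories. We first show that, for $x\in\Lambda_z$,

$$
\mathbb E_x\Big[e^{-\int_0^hV_{\xi_{jh+u}}(X_u)\,du};\,X_h\in\Lambda_{z'}\Big]\le p(z'-z)\,e^{-\int_0^h\mu_z(\xi_{jh+u})\,du},\tag{14}
$$

with deterministic weights satisfying $\sum_zp(z)\le R^C$. For large $R$ we have $\mu_z\le\lambda/r_-^2\le1/8$ and $h\ge8$.

*Paths that stay in $Q_z$.* These reach only $3^d$ boxes. Ignore the potential during the first unit of time. The density $v_u$ of the surviving paths then satisfies $\|v_1\|_2\le1$. Afterwards it solves $\partial_uv=(\Delta-V_{\xi_{jh+u}})v$ with Dirichlet conditions. So, for almost every $u$,

$$
\frac d{du}\|v_u\|_2^2\le-2\mu_z(\xi_{jh+u})\,\|v_u\|_2^2.
$$

By the Cauchy–Schwarz inequality, these paths contribute at most $e\,|Q_z|^{1/2}\exp(-\int_0^h\mu_z)$.

*Paths that leave $Q_z$.* Put $m=\max(1,|z'-z|_\infty-1)$. Some coordinate must move by at least $mh$. By the reflection principle, this has probability at most

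$$
2d\,e^{-m^2h/4}\le2d\,e^{-m^2}e^{-h/8}\le2d\,e^{-m^2}e^{-\int_0^h\mu_z}.
$$

Adding the two contributions proves (14).

Apply (14) to each slice, average over the traps, and sum over the boxes $z_j$ occupied at the times $jh$. This gives

$$
Z(S)\le R^{Cn}\sup_{(z_j)}\mathbb E\exp\Big(-\int_0^h\sum_j\mu_{z_j}(\xi_{jh+u})\,du\Big).
$$

By Jensen's inequality, the exponential is at most

$$
\frac1h\int_0^h\exp\Big(-h\sum_j\mu_{z_j}(\xi_{jh+u})\Big)\,du.
$$

The trap process is stationary, so the mean of the integrand does not depend on $u$. Hence

$$
Z(S)\le R^{Cn}\sup_{(z_j)}\mathbb E\exp\Big(-h\sum_j\mu_{z_j}(\xi_{jh})\Big).\tag{15}
$$

Only $n$ snapshots of the traps remain. Apply Lemma 6 to each snapshot and sum over the possible sets $U_j\in\mathcal U_{z_j}$. By (4) and (13), the expectation in (15) is at most

$$
e^{C\delta^2F}\sum_{(U_j)}\exp\Big(-(1-C\delta)\sum_j\frac{\lambda h}{\max(\operatorname{rad}U_j,r_-)^2}-\rho\mathcal N(U)\Big).
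$$

Lemma 1 allows us to replace the $U_j$ by centred balls. Each term is therefore at most $\exp(-(1-C\delta)\inf G)$. There are at most $\exp(n\delta^{15}R^d)$ terms. Using (11) and Lemma 5, we obtain

$$
Z(S)\le e^{-(1-C\delta)F}.
$$

Together with (12), this proves Proposition 3. ∎

### 2.7 Uniformity in the trap mobility

We now prove Theorem 1. The definitions give

$$
R^{-2}=\frac{\Phi_d(\theta)}{L^2},\qquad DR^d=\frac\theta{\rho\,\Phi_d(\theta)^{d/2}}.\tag{16}
$$

A constant profile shows that $\Phi_d$ is bounded on bounded intervals.

For $d\ge3$, Theorem 2 therefore gives $K_d\theta^{2/d}\le\Phi_d(\theta)\le C(1+\theta^{2/d})$. By (16),

$$
DR^d\le C,\qquad R^{-1}\le C\big(S^{-1/(d+2)}+D^{1/d}\big).
$$

Proposition 3 yields part (ii).

For $d\le2$, consider any sequence with $S\to\infty$ and $D\le D_0$. It suffices to find a subsequence along which $-\ln Z\sim F$. One of the following cases holds along a subsequence.

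1. **$\theta$ is bounded.** By (9) and (16), $R\to\infty$ and $DR^d$ is bounded. Proposition 3 applies.

2. **$d=1$ and $\theta\to\infty$.** Then $DS\to\infty$ and $F\sim4\rho\sqrt{DS/\pi}\gg N$. The bounds (6) and (7), with $r=L$, are both asymptotic to $F$.

3. **$d=2$, $\theta\to\infty$, and $D\le S^{-x}$ for some $x>0$.** By Theorem 2 and (16), $DR^2$ is of order $\ln\theta\le C\ln S$. In particular $R^2\ge cS^x$, so $DR^2\le R^\alpha$ for large $S$. Proposition 3 applies.

4. **$d=2$, $\theta\to\infty$, and $\ln D/\ln S\to0$.** Then $F\sim4\pi\rho DS/\ln S$. The bounds (6) and (7), with $r=D^{-1/2}\ln S$, are both asymptotic to $F$.

This proves part (i). ∎

## 3 Discussion

### 3.1 Comparison with static traps

The scaling function leaves the Donsker–Varadhan value with a square-root singularity. Let $\zeta^1$ be one coordinate of $\zeta$, and define

$$
c_*=\inf_f\Big\{\mathbb E\sup_{s<1}\big(\zeta^1_s+f(s)\big)-\int_0^1f\Big\},
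$$

where $f$ ranges over real step functions. This constant does not depend on $d$.

**Proposition 7.** *One has $(2\pi)^{-1/2}\le c_*\le2/\sqrt\pi$. As $\theta\to0$,*

$$
\Phi_d(\theta)=\Phi_d(0)+c_*\,d\omega r_*^{d-1}\sqrt\theta+o(\sqrt\theta).
$$

*Proof.* The choice $f=0$ gives the upper bound on $c_*$. For the lower bound, restrict the supremum to the times $s$ and $s+\frac12$. Its mean is then at least

$$
\tfrac12\big(f(s)+f(s+\tfrac12)\big)+\tfrac12\mathbb E|\zeta^1_{1/2}|.
$$

Averaging over $s<\frac12$ gives $c_*\ge(2\pi)^{-1/2}$.

Put $\sigma=\sqrt\theta$, $M=\sup_{s\le1}|\zeta_s|$ and $\bar r=\max r$. For a unit vector $e$, let

$$
H(e)=\sup_s\big(\sigma\zeta_s\cdot e+r(s)\big).
$$

Along the ray of direction $e$, the union in (8) contains no point beyond distance $H(e)$. We claim that it contains every point at distance less than $H(e)-20\sigma^2M^2/\bar r$.

If $\sigma M>\bar r/4$, this last quantity is negative and there is nothing to prove. Otherwise the supremum may be restricted to times with $r(s)\ge\bar r/2$. The ball at such a time contains the origin. It covers the ray up to distance at least $\sigma\zeta_s\cdot e+r(s)-\sigma^2M^2/r(s)$, which proves the claim.

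Put $u=\int_0^1r\le\bar r$. By the definition of $c_*$, $\mathbb EH(e)\ge u+c_*\sigma$. Polar coordinates and Jensen's inequality show that the cost of $r$ is at least

$$
\lambda/u^2+\omega\big(u+c_*\sigma-C\sigma^2/u\big)_+^d.
$$

Only values of $u$ bounded away from zero matter. Minimizing over $u$ gives $\Phi_d(0)+c_*d\omega r_*^{d-1}\sigma+O(\sigma^2)$.

Conversely, take $r=r_*+\sigma f$ with $\int_0^1f=0$. Its cost is at most

$$
\lambda\int_0^1r^{-2}+\omega\,\mathbb E\big[H(e)_+^d\big]=\Phi_d(0)+d\omega r_*^{d-1}\sigma\,\mathbb E\sup_s\big(\zeta_s^1+f(s)\big)+O(\sigma^2).
$$

Let $\sigma\to0$ and then optimize over $f$. ∎

The static law therefore persists, with its amplitude, whenever $DS^{d/(d+2)}\to0$.

### 3.2 Beyond the fixed cavity

Constant radii give the leading behaviour of $\Phi_d$ at both ends of the crossover. In between, they are never optimal.

**Proposition 8.** *For every $0<\theta<\infty$,*

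$$
\Phi_d(\theta)<\min_{r>0}\big(\lambda/r^2+w(r,\theta)\big).
$$

*Proof.* Let $r$ attain the minimum. For small $v>0$, use the radius $r-v^{1/4}$ on $[0,v)$ and the radius $r$ on $[v,1)$. The confinement cost increases by $O(v^{5/4})$.

Outside an event of probability $O(v^4)$, all the balls at times $s<v$ lie inside the ball at time $v$. By the Cauchy–Schwarz inequality, the new mean volume is at most $w(r,\theta(1-v))+O(v^2)$.

The function $w(r,\cdot)$ is concave. Indeed, by stationarity of increments, the mean volume added during an interval of given length decreases with the length of the past. The function is also increasing and unbounded, so its left derivative at $\theta$ is positive. The volume thus decreases by an amount of order $v$, which outweighs the added confinement cost. ∎

### 3.3 Conclusion

We have determined the leading behaviour of $\ln Z$ across the whole passage from static to mobile traps. A single function of a single variable describes it, and the trap radius and killing rate drop out. Above two dimensions, slow traps produce a decay rate that is universal and nonlinear in the density. For $d=3$, with diffusion constants $D_A$ for the walker and $D_B$ for the traps, it reads

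$$
\Gamma\sim3D_A^{1/3}\,(2\pi^2\rho D_B)^{2/3}\qquad(D_B\to0).
$$

Several questions remain open. We have no closed form for $\Phi_d$ at intermediate $\theta$, nor for $\Gamma$ when $d\ge3$ and $D$ is of order one. Our proof uses Euclidean rearrangement, so a lattice version would need an additional argument. Finally, (8) suggests that a surviving walker occupies a nearly spherical cavity whose radius follows an optimal profile. Proving this would require a stability version of the inequalities used here.

## References

[1] F. van Wijland, *Trapping of a random walk by diffusing traps*, arXiv:cond-mat/0205236.

[2] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28** (1975) 525.

[3] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[4] M. Bramson and J. L. Lebowitz, Phys. Rev. Lett. **61** (1988) 2397.

[5] A. J. Bray and R. A. Blythe, Phys. Rev. Lett. **89** (2002) 150601; R. A. Blythe and A. J. Bray, Phys. Rev. E **67** (2003) 041101.

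[6] M. Moreau, G. Oshanin, O. Bénichou and M. Coppey, Phys. Rev. E **67** (2003) 045104.

[7] A. Drewitz, J. Gärtner, A. F. Ramírez and R. Sun, *Survival probability of a random walk among a Poisson system of moving traps*, arXiv:1010.3958.

[8] Y. Peres, A. Sinclair, P. Sousi and A. Stauffer, Probab. Theory Relat. Fields **156** (2013) 273.

[9] Y. Peres and P. Sousi, *An isoperimetric inequality for the Wiener sausage*, arXiv:1103.6059.

[10] A. Drewitz, P. Sousi and R. Sun, *Symmetric rearrangements around infinity with applications to Lévy processes*, arXiv:1110.5592.

[11] L. Anton and A. J. Bray, *Approach to asymptotic behaviour in the dynamics of the trapping reaction*, arXiv:cond-mat/0401148.

[12] S. Athreya, A. Drewitz and R. Sun, arXiv:1603.01709, arXiv:1703.06617 and arXiv:2401.10179; M. Öz, ALEA **16** (2019) 33.

[13] A. M. Berezhkovskii, Yu. A. Makhnovskii and R. A. Suris, J. Phys. A **22** (1989) L615.

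[14] S. B. Yuste, G. Oshanin, K. Lindenberg, O. Bénichou and J. Klafter, Phys. Rev. E **78** (2008) 021105.

[15] F. Spitzer, Z. Wahrsch. Verw. Gebiete **3** (1964) 110; R. K. Getoor, ibid. **4** (1965) 248.

[16] A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158** (2014) 55.
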